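\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand\defn[1]{\textbf{\textit{\boldmath #1}}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\ALG{\mathrm{ALG}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}

\title{Almost All Lattice Proteins Can Be Folded \\ Nearly Optimally in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal protein folding in the Hydrophobic--Hydrophilic (HP) model is NP-hard,
and for over twenty years the best approximation ratios have been $1/3$ on the
square grid and roughly $3/8$ on the cube grid.
We give a linear-time algorithm that achieves ratio $1-o(1)$ on random chains,
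on both grids and in every higher dimension.
For each fixed $\varepsilon>0$, it loses more than $\varepsilon n$ contacts on
only an exponentially small fraction of the $n$-vertex chains of any given
composition.
The result extends to arbitrary contact potentials, to finite penalties on joint
angles, and to closed chains.

Behind the algorithm is a limit theorem: the optimal score per vertex of a random
chain converges to a computable constant, at a polynomial rate, and so does the
free energy at every temperature.
With a one-letter alphabet, this proves that the self-attracting self-avoiding
walk has a limiting free energy at every strength of attraction, equal to that of
polygons.
The main tool cuts any folding apart and reassembles it into short, independent
pieces while keeping almost all of its contacts.
\end{abstract}

\section{Introduction}

This paper shows that lattice protein folding can be solved almost optimally on
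almost every input.
In the \defn{HP model} \cite{Dill}, a protein is a chain of $n$ vertices, each
of type H or P.
A folding lays the chain on the grid as a self-avoiding path.
It scores one point for each pair of H vertices that are neighbors in the grid
but not along the chain.

Maximizing the score is NP-hard in 2D \cite{CGPPY} and in 3D \cite{BL}.
Demaine, Ito, Lynch, and Uehara \cite{DILU} showed that, if the joint angles are
prescribed, it is NP-hard even to decide whether one contact is possible.
With larger alphabets, the 3D problem is hard to approximate within some constant
\cite{NSZ}.
On the algorithmic side, Hart and Istrail \cite{HI} obtained ratios $1/4$ in 2D
and $3/8$ in 3D.
Newman \cite{Newman} raised the first to $1/3$, and Newman and Ruhl \cite{NR}
raised the second to $0.37501$; see the survey \cite{IL}.
The hard chains are carefully engineered, which leaves the question of whether
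typical chains are hard.
We know of no earlier polynomial-time algorithm whose ratio on random chains is
proved to be close to~$1$.

We prove that the following algorithm has ratio $1-o(1)$ on random chains:
\begin{enumerate}
\item cut the chain into blocks of length $\Theta(\log n)$;
\item fold each block optimally, by table lookup, subject to its first vertex
  being leftmost and its last vertex rightmost; and
\item place the folded blocks in a row.
\end{enumerate}
The algorithm makes no contact between different blocks.
An optimal folding, in contrast, may draw most of its contacts from distant parts
of the chain, and it may choose those parts after seeing the whole sequence.
The content of our theorem is that this freedom is worth only $o(n)$.

The same difficulty underlies an old problem in the statistical mechanics of
polymers: does the energy per vertex have a limit as $n\to\infty$?
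The usual arguments either split a walk in two or unfold it by reflections
\cite{HW}, and both operations can destroy a constant fraction of the contacts.
For chains of identical vertices, Tesi et al.\ \cite{TROW} proved that the free
energy exists for closed chains, and for open chains whose contacts are
repulsive.
Weak attraction was later handled in related models \cite{Ueltschi,HH}.
For random sequences, limits are known for unfolded walks \cite{OTW} and for
closed chains \cite{ROTW}; see \cite{SW}.
To our knowledge, the case of unrestricted open chains with arbitrary attraction
has remained open, even with a single type of vertex.
We settle it in every dimension $d\ge2$ and at every temperature, with a rate of
convergence.

Our proof has a geometric half and a probabilistic half.
Section~\ref{sec:surgery} cuts an arbitrary folding into small clusters, scatters
them at random, and rewires the result into short paths that run from left to
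right.
This keeps almost all contacts, but it permutes the chain.
Section~\ref{sec:limit} shows that the permutation is harmless for a random
sequence, because only $e^{o(n)}$ permutations can occur.
Section~\ref{sec:algorithm} analyzes the algorithm, and
Section~\ref{sec:extensions} treats closed chains and correlated sequences.
The rewiring is a self-avoiding relative of the patching used for Euclidean
traveling salesman tours by Karp \cite{Karp} and Arora \cite{Arora}.
Combining concentration with a count of decompositions follows Alexander's
analysis of longest common subsequences \cite{Alexander}.

Our guarantee does not cover every chain.
It allows any finite penalty for violating a prescribed angle, but not the strict
angle constraints of \cite{DILU}.

\section{Preliminaries}

\subsection{Chains and Foldings}

Fix a dimension $d\ge2$ and a finite alphabet $\Sigma$.
A \defn{chain} is a word $w\in\Sigma^n$.
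A \defn{folding} is a sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ of distinct
points of $\Z^d$ in which consecutive points are adjacent.
We identify foldings that differ by a translation, so there are at most $(2d)^n$
of them.
A \defn{contact} is a pair $\{i,j\}$ with $|i-j|>1$ and $\gamma_i$ adjacent to
$\gamma_j$.
Let $\theta_i\in\{90^\circ,180^\circ\}$ be the angle at $\gamma_i$, with the
convention $\theta_1=\theta_n=180^\circ$.
The \defn{score} is
\[
  S(w,\gamma)=\sum_{\text{contacts }\{i,j\}}J(w_i,w_j)+\sum_{i=1}^n U(w_i,\theta_i),
\]
where $J$ is symmetric, and $J$ and $U$ take values in $[-1,1]$.
(Any real potentials can be scaled into this range.)
In the HP model, $J(\mathrm H,\mathrm H)=1$ and all other values are~$0$.
We always have $|S(w,\gamma)|\le(d+1)n$, and changing one letter of $w$ changes
the score by at most $\Delta=4d+2$.

For an inverse temperature $\beta>0$, the \defn{free energy} of $w$ is
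\[
  F(w)=\frac1\beta\log\sum_\gamma e^{\beta S(w,\gamma)} .
\]
We allow $\beta=\infty$, in which case $F(w)=\OPT(w)=\max_\gamma S(w,\gamma)$.
A \defn{random chain} has independent letters with a common distribution, which
is arbitrary.
Except in running times, and unless stated otherwise, the constants in
$O(\cdot)$ depend only on $d$ and $\min\{\beta,1\}$.

\subsection{Bridges}

A folding is a \defn{bridge} if $\gamma_1$ is its only vertex of minimum first
coordinate and $\gamma_n$ is its only vertex of maximum first coordinate.
Define $B(w)$ like $F(w)$, but using bridges only.
A straight path is a bridge, so $-O(n)\le B(w)\le F(w)\le O(n)$.
The \defn{join} of two bridges places the first vertex of the second one step to
the right of the last vertex of the first.

\begin{observation}\label{obs:join}
The join of two bridges is a bridge, and its score is the sum of their scores.
Hence $B(ww')\ge B(w)+B(w')$.
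\end{observation}

\begin{proof}
The only adjacent pair with one vertex in each bridge is the pair joined by the
new edge, so no contact is created.
A bridge starts and ends with a step to the right, so the angles at the new edge
are $180^\circ$.
Given the two lengths, the join determines both bridges.
\end{proof}

\subsection{Concentration}

We use the bounded differences inequality \cite{McDiarmid}.

\begin{lemma}\label{lem:conc}
Let $X$ be a function of $n$ independent random variables that changes by at most
$D$ when any one of them changes.
Then $\E\,e^{\lambda(X-\E X)}\le e^{\lambda^2D^2n/8}$ for all real $\lambda$, and
$\Pr[X-\E X\ge t]\le e^{-2t^2/(D^2n)}$ for all $t\ge0$.
\end{lemma}

The lemma applies to $F$ and $B$ with $D=\Delta$.
If each of $X_1,\dots,X_N$ satisfies the first inequality, then, however they
depend on one another, Jensen's inequality gives
\begin{equation}\label{eq:max}
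  \E\max_i\,(X_i-\E X_i)
  \le\inf_{\lambda>0}\Big(\frac{\log N}{\lambda}+\frac{\lambda D^2n}{8}\Big)
  =D\sqrt{\tfrac12\,n\log N}.
\end{equation}

\section{Every Folding Can Be Rearranged into Short Bridges}
\label{sec:surgery}

This section involves no letters.
Let $\gamma$ and $\gamma'$ be foldings with $n$ and $n'$ vertices.
A \defn{$q$-correspondence} between them is an injection $\pi$ from a set
$A\subseteq\{1,\dots,n\}$ to $\{1,\dots,n'\}$, with $n-|A|\le q$ and
$n'-|A|\le q$, such that for all $i,j\in A$:
\begin{enumerate}
\item $\gamma_i$ and $\gamma_j$ are adjacent if and only if $\gamma'_{\pi(i)}$
  and $\gamma'_{\pi(j)}$ are adjacent, in which case
  $\gamma_j-\gamma_i=\gamma'_{\pi(j)}-\gamma'_{\pi(i)}$; and
\item $|i-j|=1$ if and only if $|\pi(i)-\pi(j)|=1$.
\end{enumerate}

All sizes in the construction are determined by one even integer $h\ge12$:
\[
  \sigma=h^{3d+1},\qquad k=h^{4d+2},\qquad R=kh^3,\qquad M=k^d,\qquad L_h=(4R)^d .
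\]

\begin{theorem}\label{th:surgery}
Every folding $\gamma$ with $n\ge M$ vertices has an $O(n/h)$-correspondence with
a join $\gamma'$ of at most $2n/M$ bridges, each having at most $L_h$ vertices.
\end{theorem}

Cutting $\gamma$ into cubes of side $k$ loses few contacts, but it leaves many
loose ends.
If $\gamma$ is thin, then the ends in one cube are far apart, and connecting them
would take as many new vertices as the cube contains.
We therefore overlay the contents of many cubes in one box.
The density is chosen low enough that collisions are rare, yet high enough that
one sparse network passes near every loose end.
We erase everything at the collisions and along the network, and use the freed
space to connect what remains into one path.

\subsection{Clusters and Batches}

The \defn{rind} of a cube of grid points consists of its points that have a
neighbor outside the cube.
Tile $\Z^d$ by cubes of side $k$.
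By averaging over shifts of the tiling, we may assume that at most $2dn/k$
vertices of $\gamma$ lie in rinds.
The part of $\gamma$ inside one cube is a \defn{cluster}.
It has at most $M$ vertices and consists of disjoint \defn{paths}, namely the
maximal subpaths of $\gamma$ in that cube.
Each end of a path lies in a rind or is an end of $\gamma$, so there are $O(n/k)$
path ends in all.

Group the clusters greedily into \defn{batches}, closing a batch as soon as it
has $M$ vertices.
Each batch has fewer than $2M$ vertices, and there are at most $n/M+1\le2n/M$
batches.
We will turn each batch into one bridge.
Until Section~\ref{sec:correct}, fix a batch, and let $e$ be its number of path
ends.

\subsection{Scattering}

Translate each cluster of the batch so that its cube becomes $[0,k)^d$, and then
translate it by a further vector in $\{0,\dots,R-1\}^d$.
All clusters now lie in the box $[0,2R)^d$, where they may overlap.
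Tile this box by \defn{cells}, which are cubes of side $h$.
A \defn{conflict cell} is one that contains vertices of two different clusters.

\begin{claim}\label{cl:scatter}
The vectors can be chosen so that $O(M/h)$ vertices lie in rinds of cells and
$O(M/h^{d+1})$ vertices lie in conflict cells.
\end{claim}

\begin{proof}
Choose the vectors independently and uniformly.
Because $h$ divides $R$, a given vertex lands in a rind with probability at most
$2d/h$.
Condition on the position of this vertex.
Each vertex of another cluster lands in the same cell with probability at most
$h^d/R^d$.
So the cell is a conflict cell with probability at most
$2Mh^d/R^d=2h^{-2d}\le2h^{-d-1}$.
By Markov's inequality, with positive probability both counts are at most three
times their expectations.
\end{proof}

\subsection{Backbone Gadget}

Index the cells by $\{0,\dots,2R/h-1\}^d$.
The \defn{backbone} consists of
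\begin{enumerate}
\item the \defn{slabs}, formed by all cells whose first index is a multiple of
  $\sigma$;
\item the \defn{axis}, formed by all cells whose other $d-1$ indices are $0$; and
\item for each path end, the row of at most $\sigma$ cells leading leftward from
  its cell to a slab.
\end{enumerate}
The backbone is connected through shared facets, and it contains every path end.
A cell is \defn{dirty} if it belongs to the backbone or is a conflict cell, and
\defn{clean} otherwise.

\begin{claim}\label{cl:dirty}
There are $O(M/h^{d+1}+\sigma e)$ dirty cells.
\end{claim}

\begin{proof}
The slabs have $(2R/h)^d/\sigma=2^dM/h^{d+1}$ cells.
The axis has $2kh^2\le2M/h^{d+1}$ cells, and the rows have at most $\sigma e$.
Claim~\ref{cl:scatter} bounds the number of conflict cells.
\end{proof}

Next we make space between the cells, by applying the map
$x\mapsto x+6\lfloor x/h\rfloor+3$ to every coordinate.
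Each cell becomes the middle of a \defn{room}, a cube of side $K=h+6$.
We use local coordinates $1,\dots,K$ in a room, so that its cell occupies
$[4,K-3]^d$.
The rooms tile a box of side at most $3R$, and each is dirty or clean according
to its cell.
Every path edge between two cells becomes a straight segment with six new
vertices.

A \defn{gate} is a point on a facet of a room whose other $d-1$ local coordinates
lie in $[4,K-3]$.
Paths pass between rooms only along edges joining two facing gates.

Now erase everything inside the dirty rooms.
A \defn{strand} is a maximal surviving piece of a path, extended at each end by
the next edge of that path.
These edges exist because all path ends were in dirty rooms.
Each strand thus ends at two gates of dirty rooms, which we call \defn{ports}.
A clean room meets at most one cluster, and a gate has only one neighbor outside
its room.
Hence the strands are pairwise disjoint, ports included.

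A \defn{district} is a maximal set of dirty rooms connected through shared
facets.
The \defn{main district} is the one containing the backbone.

\begin{claim}\label{cl:even}
Every district has an even number of ports.
Every district can be reached from the main district by traveling along strands
and through districts.
\end{claim}

\begin{proof}
A district other than the main one contains no path end, so paths leave it as
often as they enter it.
The total number of ports is even, so the main district also has an even number.
Any other district consists of conflict cells, so some path visits it.
Following that path to an end leads to the main district.
\end{proof}

\subsection{Junction Gadget}

A \defn{junction} consists of two disjoint cycles in a dirty room: an oriented
\defn{outer cycle} and an \defn{inner cycle}.
\begin{itemize}
\item If $d=2$, each dirty room has one junction.
  Its outer cycle is the boundary of $[1,K]^2$, and its inner cycle is the
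  boundary of $[2,K-1]^2$.
\item If $d\ge3$, each dirty room has one junction per facet.
  The points of the facet whose other coordinates lie in $[3,K-2]$ form a grid
  box of dimension at least $2$ and even side length.
  The outer cycle is a Hamiltonian cycle of this box.
  The inner cycle is its translate by the inward unit normal of the facet.
\end{itemize}

Junctions can be connected by \defn{links}.
Any edge between facing gates of two dirty rooms is a link.
For $d\ge3$, there are also links between adjacent facets of one dirty room.
For the facets $x_1=1$ and $x_2=1$, these are the paths
\[
  (1,3,y),\ (1,2,y),\ (1,1,y),\ (2,1,y),\ (3,1,y),
  \qquad y\in[4,K-3]^{d-2},
\]
and the other pairs of adjacent facets are symmetric.

\begin{claim}\label{cl:junction}
Junctions and links have the following properties.
\begin{enumerate}
\item[(a)] The cycles are pairwise disjoint, and every gate of a dirty room is on
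  an outer cycle.
  The links are disjoint from each other and from the strands.
  A link meets the cycles only at its two ends, which are on outer cycles.
\item[(b)] The links connect all junctions of a district.
  Two junctions joined by one link are joined by at least two.
\item[(c)] Let $p$ be a gate of a dirty room or the end of a link, on a facet
  with inward normal $\nu$.
  Let $p^+$ be its successor on the outer cycle.
  Then $p+\nu$ and $p^++\nu$ are consecutive on the inner cycle.
  Call the square $p,p^+,p^++\nu,p+\nu$ the \defn{plaquette} of $p$.
  Disjoint edges $pp^+$ have disjoint plaquettes.
\end{enumerate}
\end{claim}

\begin{proof}
Call a local coordinate \emph{extreme} if it is outside $[3,K-2]$.
For $d\ge3$, a point of a cycle has exactly one extreme coordinate, and that
coordinate and its value identify the cycle.
An interior point of a link has two extreme coordinates, so it is on no cycle.
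The ends of a link within a room are not gates, and they determine the link.
In every dimension, a port faces a clean room, so it is not the end of a link.
This gives (a).

Two adjacent dirty rooms have $h^{d-1}\ge2$ links between them.
For $d\ge3$, two adjacent facets have $h^{d-2}\ge2$.
This gives (b).

For (c), the points $p$ and $p^+$ lie on the same facet and have no other extreme
coordinate.
On such points, the inward step is injective and maps edges of the outer cycle to
edges of the inner cycle.
\end{proof}

\subsection{Putting Gadgets Together}

\begin{claim}\label{cl:bridge}
There is a bridge with at most $L_h$ vertices that contains every strand as a
subpath, in one direction or the other.
Apart from the strands and its own two ends, it lies in dirty rooms.
\end{claim}

\begin{proof}
Choose a gate on the left facet of the first room of the axis, and a gate on the
right facet of the last room.
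Attach to each an edge leading out of the box, and declare both gates to be
ports.
Every district still has an even number of ports.

In each district, choose a spanning tree of the junctions, using
Claim~\ref{cl:junction}(b).
For each tree edge we install one or two links, and declare their ends to be
ports.
Working from the leaves to the root, we choose between one and two so that the
child junction has an even number of ports.
The root then has an even number as well, since the total in the district is
even.
By Claim~\ref{cl:even}, the strands and the installed links connect all
junctions.

At each junction, list the ports $p_1,\dots,p_{2r}$ in order along the outer
cycle.
Install the \defn{arcs} of the outer cycle from $p_1$ to $p_2$, from $p_3$ to
$p_4$, and so on.
Also install the entire inner cycle.
By Claim~\ref{cl:junction}(a), every vertex now has degree $2$, except for the two
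outside the box.
So we have one path and a number of cycles, all disjoint.

Form an auxiliary graph whose nodes are these components.
For each arc, add an edge from the component containing it to the inner cycle of
its junction.
This graph is connected.
Indeed, if a strand or an installed link joins two junctions, then its component
has an arc at both, and so is adjacent to both inner cycles.
Moreover, every component other than an inner cycle contains an arc.

Take a spanning tree of the auxiliary graph.
For each tree edge, let $p$ be the first vertex of the corresponding arc, and
\defn{flip} the plaquette of $p$: delete its two edges that lie on the arc and on
the inner cycle, and insert its other two edges.
The arcs are disjoint, so the plaquettes are disjoint by
Claim~\ref{cl:junction}(c).
Because we follow a tree, each flip acts on two different current components, at
least one of which is a cycle.
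It merges two cycles into a cycle, or merges a cycle into the path without moving
the ends of the path.
In the end only the path remains.

No flip deletes an edge of a strand.
The ends of the path are its only vertices outside the box, one on the left and
one on the right, so it is a bridge.
It has at most $(3R)^d+2\le L_h$ vertices.
\end{proof}

\subsection{Correctness}
\label{sec:correct}

We can now finish the proof of Theorem~\ref{th:surgery}.
Let $\gamma'$ be the join of the bridges built from all batches.
Let $A$ index the vertices of $\gamma$ that are not in the rind of their original
cube, are not in the rind of their cell, and lie in a clean cell.
Each such vertex appears in $\gamma'$, which defines $\pi$.

Suppose two vertices of $A$ are adjacent in $\gamma$.
As they avoid the rinds, they belong to the same cluster and the same cell, so
they were moved by the same translations.
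Conversely, suppose their images are adjacent in $\gamma'$.
Then they lie in the same clean room of the same batch.
That room meets only one cluster, so again they were moved together.
No edge inside a clean cell was added or deleted.
Hence both conditions of a correspondence hold.

It remains to count the other vertices.
Summing Claim~\ref{cl:dirty} over the batches, the number of dirty cells is
$O(n/h^{d+1}+\sigma n/k)=O(n/h^{d+1})$.
A vertex of $\gamma$ outside $A$ lies in the rind of a cube, in the rind of a
cell, in a conflict cell, or in another dirty cell.
There are $O(n/h)$ vertices of the first three kinds, by the choice of the tiling
and Claim~\ref{cl:scatter}.
A dirty cell without conflict holds at most $h^d$ vertices, so there are $O(n/h)$
of the fourth kind too.

A vertex of $\gamma'$ outside $\pi(A)$ is one of the following:
a vertex of $\gamma$ outside $A$;
one of the six vertices inserted on an edge between cells;
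one of the $K^d=O(h^d)$ points of a dirty room;
or an end of one of the bridges.
Every edge between cells has its endpoints in rinds of cells, so each of these
four counts is $O(n/h)$. \qed

\section{The Free Energy of a Random Chain Has a Limit}
\label{sec:limit}

For a random chain $w$ of length $n$, write $f_n=\E F(w)$ and $b_n=\E B(w)$.
Set
\[
  \varphi_L=\max_{m\le L}\frac{b_m}{m},\qquad
  \varphi=\sup_m\frac{b_m}{m},\qquad
  \delta=\frac1{28d^2}.
\]

\begin{theorem}\label{th:limit}
For every $d\ge2$ and $\beta\in(0,\infty]$,
\[
  \varphi n-O(n^{1-\delta})\ \le\ b_n\ \le\ f_n\ \le\ \varphi n+O(n^{1-\delta}).
\]
For an infinite random sequence, $F(w_1\cdots w_n)/n\to\varphi$ almost surely.
\end{theorem}

The key step compares long foldings with short bridges.

\begin{lemma}\label{lem:compare}
If $2\le L\le n\le L^2$, then $f_n/n\le\varphi_L+O(L^{-2\delta})$.
\end{lemma}

\begin{proof}
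We may assume that $L$ is large.
We may also assume $\beta<\infty$, because the constants are uniform for
$\beta\ge1$ and we can let $\beta\to\infty$ with $n$ and $L$ fixed.
Let $h$ be the largest even integer with $L_h\le L$.
Then $h=\Theta(L^{1/(d(4d+5))})$, $n\ge M$, and $\log n=O(\log h)$.

For each folding $\gamma$ with $n$ vertices, fix a folding $\gamma'$ and a
$q$-correspondence $\pi$ as in Theorem~\ref{th:surgery}.
Here $q=\Theta(n/h)$ is the same for all $\gamma$, and we take it to be at least
$2n/M$.
The \defn{template} of $\gamma$ consists of the set $A$, the map $\pi$, and the
lengths $m_1,\dots,m_t\le L$ of the bridges forming $\gamma'$.

\emph{There are $n^{O(q)}$ templates.}
The set $A$ omits at most $q$ indices, so it is a union of at most $q+1$
intervals.
On each interval, $\pi$ is injective and preserves consecutiveness, so it is
determined by its first value and a direction.
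Finally, $t\le q$ and $n'=\sum_j m_j=O(n)$.

\emph{The template and $\gamma'$ leave at most $(2d)^{2q}$ choices for $\gamma$.}
Each step of $\gamma$ between two indices of $A$ can be read off from $\gamma'$,
and there are at most $2q$ other steps.

For each template $\tau$, define a word $w^\tau$ of length $n'$.
Position $\pi(i)$ receives the letter $w_i$ for $i\in A$, and the remaining
positions receive fresh independent random letters.
Cut $w^\tau$ into blocks of lengths $m_1,\dots,m_t$, and let $G_\tau$ be the sum
of $B$ over these blocks.

If $\gamma$ has template $\tau$, then
\[
  S(w,\gamma)\le S(w^\tau,\gamma')+O(q).
\]
Indeed, contacts within $A$ correspond to contacts within $\pi(A)$ and have the
same letters.
At most $2dq$ other contacts occur in each folding.
The angle terms at $i\in A$ and $\pi(i)$ agree unless $i$ has a chain neighbor
outside $A$ or $\pi(i)$ has one outside $\pi(A)$.

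Summing over $\gamma$ and using Observation~\ref{obs:join}, we obtain
\[
  e^{\beta F(w)}\le(2d)^{2q}\,e^{O(\beta q)}\sum_\tau e^{\beta G_\tau},
  \qquad\text{so}\qquad
  F(w)\le\max_\tau G_\tau+O(q\log n).
\]

The set of templates does not depend on $w$, and for each fixed $\tau$ the word
$w^\tau$ is a random chain.
Thus
\[
  \E G_\tau=\sum_j b_{m_j}\le n'\varphi_L\le n\varphi_L+O(q).
\]
Changing one of the $O(n)$ letters of $w^\tau$ changes $G_\tau$ by at most
$\Delta$.
By \eqref{eq:max},
\[
  f_n\le n\varphi_L+O\big(q\log n+\sqrt{nq\log n}\big)
     =n\varphi_L+O\Big(n\sqrt{(\log h)/h}\Big).
\]
For $d\ge2$ we have $2d(4d+5)\le13d^2$, so the last term is
$O(nL^{-1/(14d^2)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Taking $L=n$ in Lemma~\ref{lem:compare} gives the upper bound on $f_n$.

Because $b_n\le f_n$, the lemma also gives
$\varphi_{L^2}\le\varphi_L+O(L^{-2\delta})$.
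Apply this to $L,L^2,L^4,\dots$ and sum, to get
\[
  \varphi\le\varphi_L+O(L^{-2\delta}).
\]
Now let $L=\lceil\sqrt n\,\rceil$, and let $m\le L$ attain the maximum in
$\varphi_L$.
Cutting a chain into blocks of length $m$ and one shorter block,
Observation~\ref{obs:join} gives
\[
  b_n\ge\lfloor n/m\rfloor\,b_m-O(m)\ge n\varphi_L-O(L)\ge\varphi n-O(n^{1-\delta}).
\]
Almost sure convergence follows from Lemma~\ref{lem:conc}, applied to $F$ and
$-F$, and the Borel--Cantelli lemma.
\end{proof}

The constants in the proof are effective, and $b_n$ is a finite sum, so
Theorem~\ref{th:limit} lets us compute $\varphi$ to any desired accuracy.
If $\Sigma$ has one letter, $J=1$, and $U=0$, then the theorem says that
\[
  \lim_{n\to\infty}\frac1n\log\sum_\gamma e^{\beta\cdot\#\mathrm{contacts}(\gamma)}
\]
exists for every $\beta>0$.
This is the free energy of the self-attracting self-avoiding walk.

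\section{Almost Every Chain Can Be Folded Nearly Optimally in Linear Time}
\label{sec:algorithm}

In this section $\beta=\infty$.
The \defn{block algorithm} with parameter $\ell\le n$ cuts $w$ into blocks of
length $\ell$, with a possibly shorter last block.
It folds each block as a bridge of maximum score and outputs the join.
Let $\ALG_\ell(w)$ be the resulting score.
The algorithm does not need to know the distribution of the letters.

\begin{theorem}\label{th:alg}
The block algorithm runs in time $O(n)+(2d|\Sigma|)^\ell\,\ell^{O(1)}$.
There is a constant $C=C(d)$ such that, for a random chain and all $t\ge0$,
\[
  \Pr\big[\OPT(w)-\ALG_\ell(w)\ge Cn\ell^{-\delta}+t\big]\le e^{-t^2/(2\Delta^2n)} .
\]
\end{theorem}

\begin{proof}
By exhaustive search, tabulate a best bridge for every word of length at most
$\ell$.
After that, each block takes $O(\ell)$ time.

By Observation~\ref{obs:join}, $\ALG_\ell(w)$ is the sum of $B$ over the blocks.
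There are at most $2n/\ell$ blocks, so Theorem~\ref{th:limit} gives
$\E\,\ALG_\ell\ge\varphi n-O(n\ell^{-\delta})$.
The same theorem gives $\E\,\OPT\le\varphi n+O(n\ell^{-\delta})$.
Now apply Lemma~\ref{lem:conc} to $\OPT-\ALG_\ell$, with $D=2\Delta$.
\end{proof}

\begin{corollary}\label{cor:hp}
Consider the HP model on $\Z^d$, where $d\ge2$.
\begin{enumerate}
\item[(a)] Let each vertex be H independently with a fixed probability $p>0$.
  A deterministic linear-time algorithm achieves approximation ratio
  $1-O_p((\log n)^{-\delta})$ with probability
  $1-\exp(-\Omega(n/(\log n)^{2\delta}))$.
\item[(b)] For every $\varepsilon>0$, there is a deterministic algorithm with
  running time $O(n)+2^{\varepsilon^{-O(1)}}$ and the following guarantee.
  For every $r$, among the chains with $n$ vertices of which exactly $r$ are H,
  it finds at least $\OPT-\varepsilon n$ contacts on all but a fraction
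  $(n+1)e^{-\Omega(\varepsilon^2n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\ell=\lfloor\log n/(2\log 4d)\rfloor$, so that the table costs
$o(n)$, and take $t=n\ell^{-\delta}$.
It remains to see that $\OPT=\Omega_p(n)$ with the stated probability.
The bridge $(0,0),(1,0),(1,1),(2,1),(2,0),(3,0)$ has a contact, so
$\varphi\ge b_6/6\ge p^2/6$.
Theorem~\ref{th:limit} and Lemma~\ref{lem:conc} now give the bound.

For (b), take $\ell=\lceil(2C/\varepsilon)^{1/\delta}\rceil$ and
$t=\varepsilon n/2$.
(If $n<\ell$, use exhaustive search.)
A random chain with $p=r/n$ has exactly $r$ H vertices with probability at least
$1/(n+1)$, and conditioned on this event it is uniform.
The constant $C$ does not depend on $p$, so Theorem~\ref{th:alg} applies.
\end{proof}

The exceptional chains do exist.
In $(\mathrm{HP})^m\,\mathrm P\,(\mathrm{HP})^m$, the H vertices of each half have
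the same parity, so they cannot touch each other.
The block algorithm therefore scores $O(\ell)$, while a single hairpin scores
$\Omega(m)$.

\section{Closed Chains and Correlated Sequences Behave the Same Way}
\label{sec:extensions}

\subsection{Closed Chains}

For even $n$, a \defn{closed folding} has an additional chain edge from $\gamma_n$
to $\gamma_1$.
This edge is not a contact, and the true angles at its endpoints are used in the
score.
Let $F^\circ(w)$ be the free energy of closed foldings.

\begin{theorem}\label{th:closed}
For random chains of even length, $\E F^\circ(w)=\varphi n+O(n^{1-\delta/2})$.
If $n/\ell$ exceeds a constant depending on $d$, then the output of the block
algorithm can be turned into a closed folding in linear time, losing $O(\ell)$ in
score.
\end{theorem}

\begin{proof}
Dropping the extra edge changes the score by $O(1)$, so $F^\circ\le F+O(1)$.

For the other direction, take $\ell\ge2$ and any bridges for the
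$t=\lfloor n/\ell\rfloor$ full blocks.
Let $c=10d$.
The first \defn{arm} is the join of bridges $1,\dots,s$, and the second is the
join of bridges $s+c+1,\dots,t-c$.
Increasing $s$ by one increases the difference between their horizontal extents
by at most $2\ell$.
So we can choose $s$ to make these extents differ by at most $\ell$.

Within each arm, reflect the bridges in the coordinates $2,\dots,d$ so that each
lateral displacement opposes the running total.
In each of these coordinates, the arm then stays within $2\ell$ of its starting
point and ends within $\ell$ of it.
Let the first arm run rightward from the origin.
Reflect the second arm to run leftward, starting from the hyperplane where the
first one ends.
Its starting point has second coordinate $5\ell$ or $5\ell+1$, and all later
coordinates $0$.
The arms are disjoint and have no mutual contacts.

The $c$ omitted middle blocks connect the two right ends: go right, then
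sideways, then back left.
Going one unit farther right uses two more vertices, and the choice between
$5\ell$ and $5\ell+1$ fixes the parity, so we can use exactly $c\ell$ vertices.
The remaining vertices connect the left ends in the same way; here the parity is
correct because $n$ is even.
Both connections have enough vertices, as the distances involved are at most
$(2d+4)\ell+1$.
The score is the sum of the scores of the $t$ bridges, up to $O(\ell)$.

A closed folding arises in this way from at most $t\,2^{dt}(2d)^{O(\ell)}$ tuples
of bridges.
Hence $\E F^\circ\ge t\,b_\ell-O(\ell+t)$.
Take $\ell=\lfloor\sqrt n\rfloor$ and apply Theorem~\ref{th:limit}.
\end{proof}

\subsection{Correlated Sequences}

\begin{theorem}
Theorems~\ref{th:limit}, \ref{th:alg}, and~\ref{th:closed} also hold when the
letters form a stationary reversible Markov chain with all transition
probabilities at least $\alpha>0$.
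Here $\Delta$ is replaced by $\Delta/\alpha$, and the constants also depend on
$\alpha$.
\end{theorem}

Every stationary Markov chain on two letters is reversible, so this covers HP
sequences that favor long runs as well as those that favor alternation.

\begin{proof}
Two copies of the Markov chain started at different letters can be coupled to
differ in at most $1/\alpha$ positions in expectation.
So the martingale proof of Lemma~\ref{lem:conc} goes through with $D/\alpha$ in
place of $D$, as is well known (see \cite{Marton}).
By stationarity, every block of length $m$ has the same law $\mu_m$.

The only other use of independence was the claim, in Lemma~\ref{lem:compare},
that $w^\tau$ is a random chain.
Fill the positions outside $\pi(A)$ with a fixed letter.
All stationary probabilities are at least $\alpha$.
So the probability that the at most $q+1$ intervals of $A$ spell given words is at
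most $\alpha^{-q-1}$ times the product of the stationary probabilities of those
words.
By reversibility, reversing some of the words does not change this product.
Any word of length $n'$ that contains them in the prescribed positions has
$\mu_{n'}$-probability at least $\alpha^{O(q)}$ times the product.
Therefore the law of $w^\tau$ is at most $\alpha^{-O(q)}\mu_{n'}$, and
\[
  \E\exp\Big(\lambda\big(G_\tau-\textstyle\sum_j b_{m_j}\big)\Big)
  \le\alpha^{-O(q)}\,e^{O(\lambda^2n)} .
\]
The extra factor adds $O(q)$ to $\log N$ in \eqref{eq:max}, which does not affect
the bound.
\end{proof}

Two questions remain.
The first is whether additive error $\varepsilon n$ can be achieved in polynomial
time on \emph{every} HP chain in 2D.
The second is whether Theorem~\ref{th:limit} holds for random chains with the
strict angle constraints of \cite{DILU}, where the new vertices in a junction
would no longer be free to turn as needed.

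\end{document}
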